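\documentclass[letterpaper,10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{ass}{Assumption}
\newtheorem{rmk}{Remark}
\newtheorem*{prb}{Problem}
\newtheorem{dfn}{Definition}
\newtheorem{lmm}{Lemma}
\newtheorem{prp}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{thm}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Kinf}{\mathcal{K}_\infty}
\newcommand{\KL}{\mathcal{KL}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title{Offset-Free Online Feedback Equilibrium Seeking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feedback equilibrium seeking uses an iterative solver for a generalized equation as a sampled-data controller. For general convergent solvers, the known guarantee is practical stability at long sampling periods, with an error bound that contains a constant offset. This paper removes both the offset and the restriction on the sampling period. The controller is changed in one respect: it discards any step shorter than a threshold that decays with the time since the last accepted step. The resulting loop is locally input-to-state stable for every sampling period. For exponentially stable plants, the threshold requires no knowledge of the plant dynamics. A change of controller is necessary: we give a linear plant and a strongly quasi-nonexpansive solver for which every sampling period and every constant relaxation leave an offset. The same example shows that our convergence rate is optimal among all update schedules, including its logarithmic factor. We also prove that the unmodified controller has no offset at long sampling periods if the solver tolerates small relative errors.
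\end{abstract}

\section{Introduction}
Feedback optimization (FO) steers a stable plant to an optimal operating point by running an optimization algorithm on live measurements \cite{survey}. Belgioioso et al.\ \cite{FES} extended this idea to operating points described by generalized equations (GEs), which include Nash equilibria, under the name feedback equilibrium seeking (FES). Their main result \cite[Th.~5]{FES} concerns an exponentially stable nonlinear plant and an arbitrary locally convergent algorithm, updated with period $\tau$. If $\tau$ is large enough, the tracking error is bounded by a decaying term, a term that vanishes with the rate of the disturbance, and an offset $b(\tau)$. The offset tends to zero as $\tau\to\infty$, but the theorem does not give convergence for any fixed $\tau$, even under a constant disturbance. Moreover, the required period depends on the plant dynamics, which FES treats as unknown.

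The known guarantees without an offset fall into three classes. The first restricts the algorithm. Gradient-type flows are treated in \cite{timescale}, and linearly convergent iterations in \cite{CDC} and \cite[Cor.~1]{FES}. The latter is an instance of the small-gain condition \cite[Th.~4]{FES}, which need not hold for any $\tau$. Recently, Carnevale et al.\ \cite{operator} obtained explicit gain bounds for discrete-time loops whose nominal operator is contractive, or averaged and metrically subregular. Both hypotheses imply linear convergence.

A second class dispenses with timescale separation by using further structure, namely a dominance condition on the interconnection \cite{bianchi} or a dynamic model of a linear plant \cite{estimators}.

The third class lets the timescale depend on the state, and is the closest to our approach. Liu and Jiang \cite{liujiang} obtain input-to-state stability of singularly perturbed systems, globally under global hypotheses, by multiplying a continuous-time flow by a state-dependent gain. This gain is fitted to Lyapunov functions of the plant and of the flow. They also show that constant gains can fail for a plant that is not exponentially stable. Their device does not carry over directly to FES. Rescaling a flow preserves its orbits, whereas a shortened step of an iteration need not decrease its merit function. In the sampled-data setting, event-triggered updates were used for extremum seeking in \cite{povedateel}, with practical stability guarantees.

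We make three contributions.
\begin{enumerate}[(i)]
\item We add a \emph{gate} to the FES controller, which accepts or discards each step. Under hypotheses weaker than those of \cite[Th.~5]{FES}, the gated loop is locally input-to-state stable, with $b=0$, for every $\tau>0$ and also under aperiodic sampling (Theorem~\ref{thm:main}). One gate serves all exponentially stable plants with a given steady-state map.
\item We show that $b=0$ is impossible in general for the controller of \cite{FES}, and for every schedule with bounded times between updates (Theorem~\ref{thm:offset}). We derive a convergence rate for the gated loop (Corollary~\ref{cor:rate}) and prove that no schedule improves on it in general (Theorem~\ref{thm:lower}).
\item For the unmodified controller, we prove that $b=0$ beyond an explicit sampling period if the algorithm tolerates relative errors (Theorem~\ref{thm:periodic}). This covers the linearly convergent case of \cite{FES}, as well as the proximal-gradient method at isolated minimizers, however degenerate.
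\end{enumerate}

The gate combines two older ideas. Decaying thresholds are familiar from event-triggered control \cite{seyboth}. Ours restarts at each accepted step, so that small steps wait longer than large ones. Demanding more accuracy as progress becomes small is the principle of adaptive-precision algorithms \cite{polak}. Here the accuracy is obtained by letting the plant settle.

\section{Preliminaries}
\textit{Basic notation:} We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the supremum norm of a signal. The comparison classes $\K$, $\Kinf$, $\mc L$ and $\KL$ are the usual ones. Throughout, $w$ is a continuously differentiable disturbance and $d:=\|\dot w\|$.

\textit{Systems Theory:} Consider a system driven by $w$, with an error signal $E(t)\ge0$.

\begin{dfn}[LISpS and LISS]
The system is locally input-to-state practically stable (LISpS) if there are $\beta\in\KL$, $\gamma\in\K$, $\nu>0$ and $b\geq0$ such that
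\begin{equation}\label{eq:lisps}
E(t)\le\beta(E(0),t)+\gamma(d)+b\qquad\forall t\ge0
\end{equation}
whenever $E(0)\le\nu$ and $d\le\nu$. It is locally input-to-state stable (LISS) if one can take $b=0$.
\end{dfn}

We will verify LISS through a criterion of a standard type, cf.\ \cite{sontagwang}.

\begin{lmm}\label{lmm:criterion}
Consider a family of solutions on which $E$ is uniformly bounded. Suppose that for each $r>0$ there are $d_r,\eta_r,t_r>0$ such that every solution with $d\le d_r$ satisfies $E(t)\le r$ whenever $E(0)\le\eta_r$ or $t\ge t_r$. Then \eqref{eq:lisps} holds on the whole family for some $\beta\in\KL$, $\gamma\in\K$ and $b=0$.
\end{lmm}
\begin{proof}
See Appendix~\ref{ap:criterion}.
\end{proof}

\section{Problem Setting}
As in \cite{FES}, the plant is
\begin{equation}\label{eq:plant}
\dot x=f(x,u,w),\qquad y=g(x,w),
\end{equation}
where $u$ and $w$ take values in compact convex sets $\mc U$ and $\mc W$.

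\begin{ass}[Stability of the Plant]\label{ass:plant}
The map $f$ is locally Lipschitz and $g$ is $L_g$-Lipschitz. There is a continuous map $p$ on $\mc U\times\mc W$ with $f(p(u,w),u,w)=0$. There are $\beta_p\in\KL$, $\gamma_p\in\K$ and $r_p,d_p>0$ with the following property, where $\delta x=x-p(u,w)$. If $u$ is constant, $|\delta x(t_0)|\le r_p$ and $d\le d_p$, then the solution exists for all $t\ge t_0$ and
\begin{equation}\label{eq:P}
|\delta x(t)|\le\beta_p(|\delta x(t_0)|,t-t_0)+\gamma_p(d).
\end{equation}
\end{ass}

We call the plant \emph{exponentially stable} if, in addition, $p$ is $L_p$-Lipschitz and $\beta_p(r,t)=M\ee^{-\lambda t}r$ with $M\ge1$ and $\lambda>0$. The next lemma shows that all plants admitted by \cite[Assumption~1]{FES} are of this kind.

\begin{lmm}\label{lmm:plant}
Let $f,g$ be as above and let $p$ be a steady-state map. Suppose that a $C^1$ function $V(x,u,w)$, constants $\alpha_3,\alpha_4,\alpha_5,\epsilon_x,\epsilon_w>0$ and $\sigma_1\in\K$ satisfy
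\[
\alpha_3|\delta x|^2\le V\le\alpha_4|\delta x|^2,\qquad \dot V\le-\alpha_5V+\sigma_1(|\dot w|)
\]
for constant $u$ and $|\dot w|\le\epsilon_w$ on the set $\{V\le\epsilon_x\}$. This set is understood to contain all $x$ within a fixed distance of $p(u,w)$. Then Assumption~\ref{ass:plant} holds and the plant is exponentially stable with $\lambda=\alpha_5/2$.
\end{lmm}
\begin{proof}
See Appendix~\ref{ap:plant}.
\end{proof}

Let $h(u,w)=g(p(u,w),w)$ be the steady-state output. The desired operating points solve the GE
\begin{equation}\label{eq:GE}
0\in G(z,s)+\mc A(z),\qquad s=h(u,w),\qquad u=q(z).
\end{equation}
Here $z\in\R^{n_z}$ is the controller state, $G$ is single-valued, $\mc A$ is set-valued, and $q$ takes values in $\mc U$.

\begin{ass}[Solution Branch]\label{ass:branch}
The map $q$ is $L_q$-Lipschitz, and $\bar z:\mc W\to\R^{n_z}$ is a continuous map such that $\bar z(w)$ solves \eqref{eq:GE} for each $w\in\mc W$.
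\end{ass}

In \cite{FES}, Lipschitz branches are obtained from strong regularity of the GE. We need only the branch itself. The tracking errors are
\[
e(t)=z(t)-\bar z(w(t)),\qquad E(t)=|(\delta x(t),e(t))|.
\]

\begin{prb}
Given any sampling period, turn a convergent algorithm for \eqref{eq:GE} into an output feedback controller for which the closed loop is LISS.
\end{prb}

\section{Control Strategy}
An algorithm is an update rule $T(z,s)$. With the plant at steady state, it reduces to the nominal map
\[
\TT(z,w)=T(z,h(q(z),w)).
\]

\begin{ass}[Convergence of the Algorithm]\label{ass:algo}
The map $T(z,\cdot)$ is $L_T$-Lipschitz for every $z$. There are a continuous merit function $W$, a radius $\epsilon>0$ and $\alpha_1,\alpha_2,\alpha\in\Kinf$ such that, on the tube $|z-\bar z(w)|\le\epsilon$ and with $z^+=\TT(z,w)$,
\begin{subequations}
\begin{gather}
\alpha_1(|z-\bar z(w)|)\le W(z,w)\le\alpha_2(|z-\bar z(w)|),\label{eq:W1}\\
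\alpha_1(|z^+-\bar z(w)|)\le W(z^+,w)\le W(z,w)-\alpha(|z-\bar z(w)|).\label{eq:W2}
\end{gather}
\end{subequations}
\end{ass}

This is \cite[Assumption~3(ii)--(iii)]{FES}. We have made explicit two conventions that the proofs in \cite{FES} also use: $L_T$ is uniform in $z$, and the lower bound on $W$ applies at $z^+$. Taking $\alpha$ unbounded is no restriction, since only its values on $[0,\epsilon]$ matter. We take all Lipschitz constants positive and set $L=L_TL_g$.

We first quantify the error that one step can absorb. Let $\ell_\infty=\alpha_1(\epsilon)$. From now on, replace $W$ by $\min\{W,\ell_\infty\}$ inside the tube and by $\ell_\infty$ outside it. The new function is continuous, constant off a compact set, and bounded by $\alpha_2(|z-\bar z(w)|)$ everywhere. In particular, there is $\omega\in\Kinf$ with
\begin{equation}\label{eq:omega}
|W(z,w)-W(z',w')|\le\omega(|z-z'|+|w-w'|).
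\end{equation}
Define the $\Kinf$ functions
\begin{equation}\label{eq:margins}
\varrho=\tfrac12\,\alpha\circ\alpha_2^{-1},\qquad
\kappa=2\alpha_1^{-1},\qquad
m=\tfrac12\min\{\omega^{-1}\circ\varrho,\ \kappa\},\qquad
\chi(s)=m(\kappa^{-1}(s/2)).
\end{equation}
They satisfy $m\le\kappa/2$ and $\chi(s)\le s/4$. We call $\chi$ the \emph{margin} of the algorithm. It is built from the nominal iteration alone and does not involve the plant dynamics.

\begin{lmm}\label{lmm:margin}
Let $W(z,w)=\ell<\ell_\infty$. Then $|z-\bar z(w)|\le\alpha_1^{-1}(\ell)$ and, for all $z'$ and all $\ell'\geq0$,
\begin{gather}
2m(\ell)\le|\TT(z,w)-z|\le\kappa(\ell),\label{eq:residual}\\
|z'-\TT(z,w)|\le m(\ell')\ \Longrightarrow\ W(z',w)\le\ell-2\varrho(\ell)+\varrho(\ell').\label{eq:absorb}
\end{gather}
Moreover, $\varrho(\ell)\le\ell/2$ for all $\ell\in[0,\ell_\infty)$.
\end{lmm}
\begin{proof}
See Appendix~\ref{ap:margin}.
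\end{proof}

The output is sampled at instants $0=t^0<t^1<\cdots$ with $t^k\to\infty$ and $t^{k+1}-t^k\le\tau$. A \emph{gate} is a nonincreasing function $\theta:(0,\infty)\to(0,\infty]$ that tends to zero at infinity. For $k\ge1$, the gated controller computes
\begin{equation}\label{eq:ctrl}
\hat z^k=T(z^{k-1},y(t^k)),\qquad
z^k=\begin{cases}
\hat z^k&\text{if }|\hat z^k-z^{k-1}|\ge\theta(c^k)\quad\text{(accepted step)},\\
z^{k-1}&\text{otherwise}.
\end{cases}
\end{equation}
The timer $c^k$ is the time elapsed at $t^k$ since the previous accepted step, or since $0$ if there is none. On $[t^k,t^{k+1})$ we set $z(t)=z^k$ and $u(t)=q(z^k)$. A \emph{hold} is an interval that starts at time $0$ or at an accepted step, and ends at the next accepted step. The \emph{periodic controller} of \cite{FES} has $t^k=k\tau$ and accepts every step.

\begin{dfn}[Admissible Gate]
A gate is admissible if there is $c_0>0$ such that $\theta(c_0)<\infty$ and
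\begin{equation}\label{eq:adm}
2L\beta_p(r_p,c)\le\chi(\theta(c))\qquad\forall c\ge c_0.
\end{equation}
\end{dfn}

Condition \eqref{eq:adm} constrains only the tail of $\theta$, and the controller need not know $c_0$. This makes the last two of the following designs possible.

\subsection*{\textbf{Example 1.} A Gate for Any Stable Plant}
The gate $\theta(c)=\chi^{-1}(2L\beta_p(r_p,c))$ is admissible. Thus admissible gates always exist. \hfill$\blacktriangle$

\subsection*{\textbf{Example 2.} A Gate Without a Dynamic Model}
For all $M$, $r_p$ and $\lambda>0$, we have $2LMr_p\ee^{-\lambda c}\le\ee^{-\sqrt c}$ for large $c$. Hence
\begin{equation}\label{eq:G2}
\theta(c)=\chi^{-1}\big(\ee^{-\sqrt c}\big)
\end{equation}
is admissible for every exponentially stable plant with steady-state output $h$. \hfill$\blacktriangle$

\subsection*{\textbf{Example 3.} A Gate Without Parameters}
Call the margin \emph{polynomial} if $\chi(s)\ge s^N$ for some $N$ and all small $s$. This holds whenever $W$ is H\"older continuous and $\alpha_1,\alpha_2,\alpha$ are multiples of powers. The single gate
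\begin{equation}\label{eq:G3}
\theta(c)=\ee^{-\sqrt c}
\end{equation}
is admissible for all such algorithms and all exponentially stable plants. \hfill$\blacktriangle$

\section{Closed-Loop Stability Analysis}
Let Assumptions~\ref{ass:plant}--\ref{ass:algo} hold and let $\theta$ be admissible. We first analyze one sampling instant, then bound the merit function along solutions, and finally deduce LISS.

We begin by fixing the region of operation. Choose $\omega_p\in\Kinf$ with $|p(q(z),w)-p(q(z'),w)|\le\omega_p(|z-z'|)$, and put
\[
\pi(\ell)=m(\ell)/L+\omega_p(2\kappa(\ell)),\qquad\theta_0=\inf_{0<c<c_0}\theta(c)\ge\theta(c_0)>0.
\]
Fix $r_0,\ell_0>0$ such that
\begin{equation}\label{eq:region}
\ell_0<\ell_\infty,\qquad\pi(\ell_0)\le r_0\le r_p,\qquad\kappa(\ell_0)+L\beta_p(r_0,0)<\theta_0.
\end{equation}
This is achieved by taking first $r_0$ and then $\ell_0$ small. Neither depends on $\tau$.

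For $\ell>0$, let $C(\ell)$ be the least integer $c\ge c_0$ with $\theta(c)\le m(\ell)$, and let $H(\ell)=C(\ell)+\tau$. We call a level $\ell\in(0,\ell_0/2]$ \emph{trackable} at disturbance rate $d$ if
\begin{equation}\label{eq:trackable}
2L\gamma_p(d)\le m(\ell),\qquad2\omega(dH(\ell))\le\varrho(\ell).
\end{equation}
Every such level is trackable for small enough $d$. Since $H$ is nonincreasing, any level above a trackable one is trackable. Fix $d_0\in(0,d_p]$ such that $\ell_0/2$ is trackable at rate $d_0$ and
\begin{equation}\label{eq:d0}
\kappa(\ell_0)+L\beta_p(r_0,0)+L\gamma_p(d_0)<\theta_0.
\end{equation}
Write $W(t)=W(z(t),w(t))$. The superscripts $-$ and $+$ denote values just before and just after a sampling instant.

\begin{lmm}[Effect of the gate]\label{lmm:gate}
Let $d\le d_0$ and let $\ell$ be trackable. Consider a sampling instant with timer $c$ and $W^-\le\ell_0$, and suppose that the current hold started with $|\delta x|\le r_0$.
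\begin{enumerate}[(i)]
\item If the step is accepted, then $W^+\le\max\{W^--\varrho(\ell),\,3\ell/2\}$ and $|\delta x^+|\le\pi(\max\{W^-,\ell\})$.
\item If $W^-\ge\ell$ and $c\ge C(\ell)$, then the step is accepted.
\end{enumerate}
\end{lmm}
\begin{proof}
See Appendix~\ref{ap:gate}.
\end{proof}

Above a trackable level, therefore, every accepted step makes progress, and the wait for such a step is bounded. The second inequality in \eqref{eq:trackable} ensures that the drift of $w$ during this wait undoes at most half of the guaranteed progress.

\begin{prp}[Descent of the merit function]\label{prp:descent}
Let $W(0)\le\ell_0/2$, $|\delta x(0)|\le r_0$ and $d\le d_0$. Then the solution exists for all time, $W(t)\le\ell_0$ for all $t$, and every hold starts with $|\delta x|\le r_0$. For every trackable $\ell$ and all $t\ge t_0\ge0$,
\begin{equation}\label{eq:descent}
W(t)\le\max\Big\{2\ell,\ W(t_0)+\varrho(\ell)-\frac{\varrho(\ell)}{2H(\ell)}(t-t_0)\Big\}.
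\end{equation}
\end{prp}
\begin{proof}
See Appendix~\ref{ap:descent}.
\end{proof}

We can now state the main result.

\begin{thm}[LISS for every sampling period]\label{thm:main}
Let Assumptions~\ref{ass:plant}--\ref{ass:algo} hold and let $\theta$ be admissible. Then the closed loop \eqref{eq:plant}, \eqref{eq:ctrl} is LISS for every $\tau>0$. More precisely, there are $\beta\in\KL$ and $\gamma\in\K$ such that, for every sampling sequence with gaps at most $\tau$,
\begin{equation}\label{eq:main}
\left|\begin{bmatrix}\delta x(t)\\e(t)\end{bmatrix}\right|
\le\beta\left(\left|\begin{bmatrix}\delta x(0)\\e(0)\end{bmatrix}\right|,t\right)+\gamma(\|\dot w\|)\qquad\forall t\ge0,
\end{equation}
provided that $|\delta x(0)|\le r_0$, $|e(0)|\le\alpha_2^{-1}(\ell_0/2)$ and $\|\dot w\|\le d_0$.

If the plant is exponentially stable, as in \cite[Th.~5]{FES}, this applies to the gate \eqref{eq:G2}, which depends neither on the plant dynamics nor on $\tau$. If the margin is also polynomial, it applies to the gate \eqref{eq:G3}.
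\end{thm}
\begin{proof}
See Appendix~\ref{ap:main}.
\end{proof}

\begin{rmk}
The gate creates timescale separation online, in the amount that the current error requires. With \eqref{eq:G2} or \eqref{eq:G3}, the region \eqref{eq:region} still depends on the plant, and it can be small if the plant is slow. If $c_0$ is known, one may set $\theta=\infty$ on $(0,c_0)$, which removes the last condition in \eqref{eq:region}. If, further, Assumptions~\ref{ass:plant} and \ref{ass:algo} hold for all $r_p$ and $\epsilon$ with fixed comparison functions, then $\ell_0$ and $r_0$ can be taken arbitrarily large. A suitable gate then covers any prescribed bounded set of initial errors.
\end{rmk}

Theorem~\ref{thm:main} can be made quantitative. We say that the algorithm has \emph{order} $a>1$ if $W$ is Lipschitz, $\alpha_1$ and $\alpha_2$ are linear, and $\alpha(r)$ is a multiple of $r^a$. The nominal error after $k$ iterations is then $O(k^{-1/(a-1)})$.

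\begin{cor}\label{cor:rate}
In Theorem~\ref{thm:main}, let the plant be exponentially stable and let the algorithm have order $a>1$. Then $\theta(c)=\ee^{-\mu c}$ is admissible for $0<\mu<\lambda/a$. With this gate, there is $K>0$ such that the solutions in Theorem~\ref{thm:main} with $d\le1/2$ satisfy
\begin{equation}\label{eq:rate}
E(t)\le K\Big(\frac{\log t}{t}\Big)^{1/(a-1)}+K\Big(\gamma_p(d)+d\log\frac1d\Big)^{1/a}\qquad\forall t\ge2,
\end{equation}
where the last term is zero for $d=0$. With the gate \eqref{eq:G3}, the same bound holds with both logarithms squared.
\end{cor}
\begin{proof}
See Appendix~\ref{ap:rate}.
\end{proof}

Some algorithms need no gate. We say that an algorithm \emph{tolerates relative errors} of size $\sigma\in(0,1]$ if, in Assumption~\ref{ass:algo}, inequality \eqref{eq:W2} holds for every $z^+$ with
\begin{equation}\label{eq:relative}
|z^+-\TT(z,w)|\le\sigma|\TT(z,w)-z|.
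\end{equation}
Error criteria of this form go back to \cite{rockafellar}. The property places no condition on the rate of convergence.

\begin{thm}[LISS of the periodic controller]\label{thm:periodic}
Let Assumptions~\ref{ass:plant}--\ref{ass:algo} hold, let the plant be exponentially stable, and let the algorithm tolerate relative errors of size $\sigma$. Then the plant in closed loop with the periodic controller is LISS whenever
\begin{equation}\label{eq:taubar}
\tau\ge\frac1\lambda\log\frac{24M\max\{1,LL_pL_q\}}{\sigma^2}.
\end{equation}
\end{thm}
\begin{proof}
See Appendix~\ref{ap:periodic}.
\end{proof}

In the linearly convergent case of \cite[Cor.~1]{FES}, $W$ is a weighted norm of $z-\bar z(w)$ and $\alpha$ is linear. The right-hand side of \eqref{eq:relative} is then at most a multiple of $\sigma W$, so small relative errors are tolerated. Section~\ref{ss:prox} gives a class that includes sublinearly convergent algorithms.

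\section{Illustrative Examples}
We now show that the conclusions above cannot be reached with bounded hold times, and that the rate in \eqref{eq:rate} cannot be improved. Fix $a>1$, put $n=(a-1)/2$, and identify $\R^2$ with $\mathbb C$. Consider the linear plant
\begin{equation}\label{eq:explant}
\dot x=u-x,\qquad y=(x,w),\qquad\mc U=\{|u|\le2\},\qquad\mc W=\{|w|\le1\}.
\end{equation}
It satisfies the hypotheses of Lemma~\ref{lmm:plant} with $V=|x-u|^2$, and $h(u,w)=(u,w)$. Let $q$ be the projection onto $\mc U$, let $G(z,s)=z-s_2$, and let $\mc A=0$. The GE reads $z-w=0$, so it is strongly regular and $\bar z(w)=w$.

Let $P(e,r)$ be the projection of $e$ onto the closed disc of radius $r$ about the origin. The algorithm is
\begin{equation}\label{eq:exalgo}
T(z,s)=s_2+Q(z-s_2)+P\big(z-s_2,\,|s_1-q(z)|\big),\qquad
Q(e)=\frac{e}{1-\ii\min\{|e|,1\}^n}.
\end{equation}
Both $P$ and $Q$ are globally Lipschitz, hence so is $T$. The nominal map is $\TT(z,w)=w+Q(z-w)$, and
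\[
|Q(e)|^2=|e|^2-|Q(e)-e|^2.
\]
Thus $\TT(\cdot,w)$ is strongly quasi-nonexpansive with unique fixed point $w$, which places it in the class of \cite[Prop.~1]{FES}. For $|e|\le1$ we have $|Q(e)|=|e|(1+|e|^{2n})^{-1/2}\le|e|-|e|^a/4$. The algorithm therefore has order $a$ with $W=|z-w|$, and all hypotheses of \cite[Th.~5]{FES} hold.

Near the solution, $Q$ is almost a rotation, while the plant transient pushes the iterate outward. Rotations are a known source of sensitivity to relative errors in proximal methods \cite{solodov}.

We allow an arbitrary \emph{schedule}, that is, a finite or unbounded sequence $0=t_0<t_1<\cdots$. It may be chosen with full knowledge of the model and the state. We also allow a constant relaxation $\varepsilon\in(0,1]$, as in \cite{CDC,operator}:
\begin{equation}\label{eq:exloop}
z_j=(1-\varepsilon)z_{j-1}+\varepsilon T(z_{j-1},y(t_j)).
\end{equation}
The state $z(t)=z_j$ and the input $q(z_j)$ are held from $t_j$ until the next update. In the next two theorems, $w\equiv0$, $z_0\ne0$, and $x(0)$ is arbitrary. We write $r_*=8^{-a/(a-1)}$.

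\subsection{Bounded hold times leave an offset}
\begin{thm}\label{thm:offset}
There is $k_0>0$, depending only on $a$ and $\varepsilon$, with the following property. If $t_j-t_{j-1}\le\tau$ for all $j$, then the solution of \eqref{eq:explant}--\eqref{eq:exloop} satisfies
\[
|z(t)|\ge\min\big\{|z_0|/4,\ k_0\,\ee^{-2\tau/(a-1)}\big\}\qquad\forall t\ge0.
\]
\end{thm}
\begin{proof}
See Appendix~\ref{ap:lower}.
\end{proof}

For this example, the offset $b(\tau)$ in \cite[Th.~5]{FES} is thus positive for every $\tau$. Neither a constant relaxation nor a bounded aperiodic schedule removes it.

\subsection{No schedule avoids the logarithm}
\begin{thm}\label{thm:lower}
For every schedule, the solution of \eqref{eq:explant}--\eqref{eq:exloop} satisfies
\[
\liminf_{t\to\infty}\ |z(t)|\Big(\frac{t}{\log t}\Big)^{1/(a-1)}\ge r_*.
\]
\end{thm}
\begin{proof}
See Appendix~\ref{ap:lower}.
\end{proof}

The accepted steps of \eqref{eq:ctrl} form a schedule. Hence, for $d=0$ and every order $a>1$, the bound \eqref{eq:rate} is optimal among all schedules up to a constant factor.

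\subsection{The proximal-gradient method needs no gate}\label{ss:prox}
Let $J(z,w)=F(z,w)+\varphi(z)$, where $\varphi$ is proper, convex and lower semicontinuous. Assume that $F$ and $\nabla_zF$ are continuous and that $\nabla_zF$ is $\Lambda$-Lipschitz in $z$. Suppose that, within some tube, $\bar z(w)$ minimizes $J(\cdot,w)$ and is its only stationary point. No second-order condition is imposed. For a step size $0<\eta<1/\Lambda$, the proximal-gradient step $\TT(z,w)$ is the minimizer in
\[
J_\eta(z,w)=\min_v\Big\{F(z,w)+\nabla_zF(z,w)^\top(v-z)+\tfrac1{2\eta}|v-z|^2+\varphi(v)\Big\}.
\]
The function $J_\eta$ is the forward-backward envelope \cite{stella}. Both $J_\eta$ and $\TT$ are continuous. Omit $w$ and write $R=|\TT(z)-z|$. The inequality $|F(v)-F(z)-\nabla F(z)^\top(v-z)|\le\frac\Lambda2|v-z|^2$ gives, for any $z^+$,
\[
J(\TT(z))\le J_\eta(z)-\tfrac{1-\eta\Lambda}{2\eta}R^2,\qquad
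J_\eta(z^+)\le J(\TT(z))+\tfrac{1+\eta\Lambda}{2\eta}|z^+-\TT(z)|^2.
\]
Take $W(z)=J_\eta(z)-J_\eta(\bar z)$ and note that $J_\eta(\bar z)=J(\bar z)$. On a smaller tube, the first inequality bounds $W$ below by a positive multiple of $R^2$. If $\sigma^2<(1-\eta\Lambda)/(1+\eta\Lambda)$, the two inequalities show that every step \eqref{eq:relative} decreases $W$ by a positive multiple of $R^2$. Since $R$ is continuous and vanishes only on the branch, compactness provides $\alpha_1,\alpha_2,\alpha$. Shrinking the tube once more keeps $z^+$ in the set where these bounds hold. The method therefore tolerates relative errors, as Theorem~\ref{thm:periodic} requires.

\section{Conclusions}
Any algorithm satisfying the convergence assumption of FES yields a locally input-to-state stable loop at any sampling period, once its short steps are postponed. For exponentially stable plants, the rule for doing so needs no dynamic model. For algorithms of order $a>1$, a tuned gate costs one logarithm in the convergence rate, and no schedule avoids this cost in general. Algorithms that tolerate relative errors need no gate if the sampling period is long enough. We have not determined whether that tolerance is also necessary, or whether the disturbance term in \eqref{eq:rate} is optimal.

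\appendix
\subsection{Proof of Lemma~\ref{lmm:criterion}}\label{ap:criterion}
Let $\bar E>0$ bound $E$, and put $\bar E_i=2^{-i}\bar E$. For $i\ge1$, let $d_i,\eta_i,t_i$ be the numbers given by the hypothesis for $r=\bar E_i$. We may assume that $d_i$ and $\eta_i$ decrease strictly to $0$ and that $t_i$ increases strictly to $\infty$. Choose $\gamma,\phi\in\K$ and $\psi\in\mc L$ with $\gamma(d_i)=\phi(\eta_i)=\psi(t_i)=\bar E_{i-1}$.

Suppose that $E(t)>\gamma(d)$, and take $i$ with $\bar E_i<E(t)\le\bar E_{i-1}$. Then $d<d_i$. Since $E(t)>\bar E_i$, the hypothesis forces $E(0)>\eta_i$ and $t<t_i$. Hence $E(t)\le\bar E_{i-1}\le\beta(E(0),t)$, where $\beta(s,t)=\sqrt{\phi(s)\psi(t)}$. \hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lmm:plant}}\label{ap:plant}
Choose $r_p$ and $d_p\le\epsilon_w$ so small that $|\delta x|\le r_p$ implies $V\le\epsilon_x$, and that $\alpha_4r_p^2+\sigma_1(d_p)/\alpha_5<\epsilon_x$. The comparison principle gives $V(t)\le\ee^{-\alpha_5(t-t_0)}V(t_0)+\sigma_1(d)/\alpha_5<\epsilon_x$. This is \eqref{eq:P} with $M=\sqrt{\alpha_4/\alpha_3}$, $\lambda=\alpha_5/2$ and $\gamma_p=\sqrt{\sigma_1/(\alpha_3\alpha_5)}$.

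Write $\zeta=(u,w)$. As $\zeta'\to\zeta$, we have $V(p(\zeta),\zeta')\to V(p(\zeta),\zeta)=0$. For $\zeta'$ near $\zeta$, it follows that $\alpha_3|p(\zeta)-p(\zeta')|^2\le V(p(\zeta),\zeta')$. Thus $p$ is continuous. In particular, the solutions above are bounded and exist for all time.

Now let $r=|p(\zeta)-p(\zeta')|\le r_p$, and define $t_*$ by $M\ee^{-\lambda t_*}=1/2$. Let $x$ solve $\dot x=f(x,\zeta)$ with $x(0)=p(\zeta')$. Then $|x(t_*)-p(\zeta)|\le r/2$. The constant $p(\zeta')$ solves $\dot x=f(x,\zeta')$, and both solutions stay in a fixed compact set. Gr\"onwall's inequality gives $|x(t_*)-p(\zeta')|\le K|\zeta-\zeta'|$ with $K$ independent of $\zeta$ and $\zeta'$. Hence $r\le2K|\zeta-\zeta'|$. By uniform continuity, this applies to all sufficiently close pairs. Convexity of $\mc U\times\mc W$ extends it to all pairs. \hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lmm:margin}}\label{ap:margin}
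Since $\ell<\ell_\infty$, the point $z$ lies in the tube and the truncation of $W$ is inactive at $z$. By \eqref{eq:W1}--\eqref{eq:W2}, both $z$ and $z^+=\TT(z,w)$ lie within $\alpha_1^{-1}(\ell)<\epsilon$ of $\bar z(w)$. This gives the upper bound in \eqref{eq:residual}. The truncation is inactive at $z^+$ as well, and $|z-\bar z(w)|\ge\alpha_2^{-1}(\ell)$, so
\[
0\le W(z^+,w)\le\ell-2\varrho(\ell).
\]
By \eqref{eq:omega}, $\omega(|z^+-z|)\ge\varrho(\ell)$, which gives the lower bound in \eqref{eq:residual}. Since $\omega\circ m\le\varrho$, we also obtain \eqref{eq:absorb}. Finally, the continuous function $W$ attains every value in $[0,\ell_\infty)$, so $\varrho(\ell)\le\ell/2$ on this interval. \hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lmm:gate}}\label{ap:gate}
Let $z$ be the current controller state, let $\hat z=T(z,g(x,w))$ be the candidate, and let $\xi=|\hat z-\TT(z,w)|$. The Lipschitz bounds on $T$ and $g$, together with \eqref{eq:P}, give
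\[
\xi\le L|\delta x^-|\le L\beta_p(r_0,c)+L\gamma_p(d).
\]
If $c<c_0$, then \eqref{eq:residual} and \eqref{eq:d0} give $|\hat z-z|\le\kappa(\ell_0)+\xi<\theta_0\le\theta(c)$, and the step is discarded. We may therefore assume $c\ge c_0$ in both parts. By \eqref{eq:adm} and \eqref{eq:trackable},
\begin{equation}\label{eq:xi}
\xi\le L|\delta x^-|\le\tfrac12\chi(\theta(c))+\tfrac12m(\ell)\le\tfrac18\theta(c)+\tfrac12m(\ell).
\end{equation}

(i) Put $\bar\ell=\max\{W^-,\ell\}$. Acceptance, \eqref{eq:residual} and \eqref{eq:xi} imply
\[
\theta(c)\le|\hat z-z|\le\kappa(\bar\ell)+\tfrac18\theta(c)+\tfrac14\kappa(\bar\ell).
\]
Hence $\theta(c)\le2\kappa(\bar\ell)$, which means that $\chi(\theta(c))\le m(\bar\ell)$. Substituting into \eqref{eq:xi} yields $\xi\le L|\delta x^-|\le m(\bar\ell)$. By \eqref{eq:absorb},
\[
W^+\le W^--2\varrho(W^-)+\varrho(\bar\ell).
\]
If $W^-\ge\ell$, this is at most $W^--\varrho(\ell)$. Otherwise it is at most $\ell+\varrho(\ell)\le3\ell/2$. Moreover, $|\hat z-z|\le\kappa(\bar\ell)+m(\bar\ell)\le2\kappa(\bar\ell)$, so $|\delta x^+|\le|\delta x^-|+\omega_p(2\kappa(\bar\ell))\le\pi(\bar\ell)$.

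(ii) Here $\theta(c)\le m(\ell)$, so \eqref{eq:xi} gives $\xi\le m(\ell)$. By \eqref{eq:residual}, $|\hat z-z|\ge2m(W^-)-\xi\ge m(\ell)\ge\theta(c)$. \hfill$\blacksquare$

\subsection{Proof of Proposition~\ref{prp:descent}}\label{ap:descent}
Fix $t_0$ and a trackable $\ell$. Define checkpoints $s_0<s_1<\cdots$ as follows: $s_0=t_0$, and a later sampling instant is a checkpoint if its step is accepted or if $W^-<\ell$ there. The state $z$ is constant between checkpoints. By \eqref{eq:omega} and \eqref{eq:trackable},
\begin{equation}\label{eq:drift}
W(t)\le W(s_j)+\varrho(\ell)/2
\end{equation}
for all $t\in[s_j,s_j+H(\ell)]$ before the next checkpoint. The same bound holds for $W^-$ at that checkpoint if it lies in this interval.

Suppose that the hypotheses of Lemma~\ref{lmm:gate} hold at the sampling instants among these times. The interval $[s_j+C(\ell),s_j+H(\ell)]$ contains a sampling instant. If no checkpoint lies strictly between $s_j$ and this instant, its timer is at least $C(\ell)$, and Lemma~\ref{lmm:gate}(ii) shows that it is a checkpoint. Using also \eqref{eq:drift} and Lemma~\ref{lmm:gate}(i), we obtain
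\begin{equation}\label{eq:round}
s_{j+1}-s_j\le H(\ell),\qquad W(s_{j+1})\le\max\{W(s_j)-\varrho(\ell)/2,\ 3\ell/2\}.
\end{equation}

First take $t_0=0$ and $\ell=\ell_0/2$. We claim that $W(s_j)\le3\ell_0/4$, and that all holds begun by time $s_j$ started with $|\delta x|\le r_0$. This is true for $j=0$. If it is true for $j$, the solution exists throughout the current hold, and the right-hand side of \eqref{eq:drift} is at most $7\ell_0/8$. Lemma~\ref{lmm:gate} therefore applies. Then \eqref{eq:round}, Lemma~\ref{lmm:gate}(i) and $\pi(\ell_0)\le r_0$ give the claim for $j+1$. Since $s_j\to\infty$, the first assertions of the proposition follow.

The hypotheses of Lemma~\ref{lmm:gate} thus hold at every sampling instant, so \eqref{eq:round} holds for every $t_0$ and every trackable $\ell$. For $t\in[s_j,s_{j+1})$ we have $j+1\ge(t-t_0)/H(\ell)$ and
\[
W(t)\le\max\{W(t_0)-j\varrho(\ell)/2,\ 3\ell/2\}+\varrho(\ell)/2.
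\]
As $\varrho(\ell)\le\ell/2$, this proves \eqref{eq:descent}. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:main}}\label{ap:main}
We apply Lemma~\ref{lmm:criterion} to the family of all solutions in the statement. Since $W(0)\le\alpha_2(|e(0)|)\le\ell_0/2$, Proposition~\ref{prp:descent} applies. It gives $|e|\le\alpha_1^{-1}(\ell_0)$ and $|\delta x|\le\beta_p(r_0,0)+\gamma_p(d_0)$, so $E$ is uniformly bounded.

Given $r>0$, choose $\ell\in(0,\ell_0/2]$ such that
\[
\alpha_1^{-1}(2\ell)\le r/3,\qquad\beta_p(\pi(2\ell),0)\le r/3.
\]
Choose $d_r\in(0,d_0]$ such that $\ell$ is trackable at rate $d_r$ and $\gamma_p(d_r)\le r/3$. Let $d\le d_r$.

Suppose that $E(0)\le\eta_r:=\min\{\alpha_2^{-1}(\ell),\pi(2\ell)\}$. Then $W(0)\le\ell$, and \eqref{eq:descent} gives $W\le2\ell$ at all times. By Lemma~\ref{lmm:gate}(i), every hold starts with $|\delta x|\le\pi(2\ell)$. Thus $|e|\le r/3$ and, by \eqref{eq:P}, $|\delta x|\le2r/3$ at all times.

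For a general initial condition, \eqref{eq:descent} gives $W(t)\le2\ell$ for $t\ge N_1:=2H(\ell)\ell_0/\varrho(\ell)$. Choose $N_2$ with $\beta_p(r_0,N_2)\le r/3$, and let $t\ge t_r:=N_1+N_2$. If the hold containing $t$ started after $N_1$, it started with $|\delta x|\le\pi(2\ell)$. Otherwise it started with $|\delta x|\le r_0$ and has lasted at least $N_2$. In both cases \eqref{eq:P} gives $|\delta x(t)|\le2r/3$, so $E(t)\le r$.

Lemma~\ref{lmm:criterion} now yields \eqref{eq:main}. The last two assertions follow from Lemma~\ref{lmm:plant} and Examples 2 and 3. \hfill$\blacksquare$

\subsection{Proof of Corollary~\ref{cor:rate}}\label{ap:rate}
Let $j=1$ for the gate $\ee^{-\mu c}$ and $j=2$ for the gate \eqref{eq:G3}. Below, $K$ denotes constants independent of $t$, $d$, $\ell$ and the solution. We may take $\omega$ and $\omega_p$ linear. On bounded intervals, $\varrho(\ell)$, $m(\ell)$ and $\chi(\ell)$ are then bounded above and below by positive multiples of $\ell^a$, and $\pi(\ell)\le K\ell$. Both gates are therefore admissible, and
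\[
H(\ell)\le K\log^j(1/\ell)\qquad\text{for }0<\ell\le\ell_1:=\min\{\ell_0/2,1/2\}.
\]
Fix $t\ge2$. For a large constant $K_1$, set
\[
\ell=K_1\max\Big\{\big(t^{-1}\log^jt\big)^{1/(a-1)},\ \big(\gamma_p(d)+d\log^j(1/d)\big)^{1/a}\Big\}.
\]
It suffices to show that $E(t)\le K\ell$. If $\ell>\ell_1$, this follows from boundedness of $E$, so assume $\ell\le\ell_1$.

For large $K_1$ we have $\ell\ge d$ and $\ell\ge t^{-1/(a-1)}$. The first inequality gives $\gamma_p(d)+dH(\ell)\le KK_1^{-a}\ell^a$, with $K$ independent of $K_1$. For large $K_1$, all levels $\ell'\in[\ell,\ell_0/2]$ are thus trackable. By \eqref{eq:descent}, if $W(t_0)\le4\ell'$, then $W\le2\ell'$ from time $t_0+5H(\ell')\ell'/\varrho(\ell')$ onward.

Apply this successively to $\ell'=2^i\ell$, from the largest $i$ with $2^i\ell\le\ell_0/2$ down to $i=0$. The first application is valid because $W\le\ell_0<4\ell'$. Since $a>1$ and $H$ is nonincreasing, the total time is at most
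\[
K\ell^{1-a}\log^j(1/\ell)\le KK_1^{1-a}t,
\]
again with $K$ independent of $K_1$. For large $K_1$ this is at most $t/2$, so $W\le2\ell$ on $[t/2,\infty)$.

The hold containing $t$ either started after $t/2$ or has lasted at least $t/2$. As in Appendix~\ref{ap:main},
\[
E(t)\le\alpha_1^{-1}(2\ell)+M\pi(2\ell)+Mr_0\ee^{-\lambda t/2}+\gamma_p(d)\le K\ell.
\]
This proves both bounds. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:periodic}}\label{ap:periodic}
The plant transient is small relative to past steps, but it can be large relative to the current one. We handle this by maximizing $W$ over a ball whose radius is proportional to the transient.

For $k\ge1$, let $w^k=w(t^k)$ and
\[
W_k=W(z^{k-1},w^k),\qquad R_k=|\TT(z^{k-1},w^k)-z^{k-1}|,\qquad v_k=L|x(t^k)-p(q(z^{k-1}),w^k)|.
\]
Then $|z^k-\TT(z^{k-1},w^k)|\le v_k$, and hence
\begin{equation}\label{eq:jump}
|z^k-z^{k-1}|\le R_k+v_k,\qquad|\delta x(t^k)|\le v_k/L+L_pL_q(R_k+v_k).
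\end{equation}
Let $B_k$ be the closed ball of radius $6v_k/\sigma$ about $z^{k-1}$. With $\phi=\varrho\circ\kappa^{-1}$, define
\[
Y_k=\max_{z\in B_k}W(z,w^k)+\phi(v_k).
\]
If $Y_k<\ell_\infty$, then $W_k\le Y_k$, $R_k\le\kappa(Y_k)$ and $v_k\le\phi^{-1}(Y_k)$. By \eqref{eq:jump}, we can fix $\bar Y\in(0,\ell_\infty)$ such that $Y_k\le\bar Y$ implies $|\delta x(t^k)|\le r_p$.

Assume that $Y_k\le\bar Y$ and $d\le d_p$, and put $D=L\gamma_p(d)$. From \eqref{eq:P}, \eqref{eq:jump} and \eqref{eq:taubar},
\begin{equation}\label{eq:v}
v_{k+1}\le\frac{\sigma^2}{24}(2v_k+R_k)+D.
\end{equation}
Let $\bar v=\max\{\phi^{-1}(\bar Y),\kappa(\bar Y)\}$ and
\[
\iota=\omega(6D/\sigma+\tau d)+\max_{0\le v\le\bar v}\big(\phi(v+D)-\phi(v)\big).
\]
Note that $\iota\to0$ as $d\to0$.

\emph{Case 1: $v_k\le\sigma R_k/2$.} By \eqref{eq:v}, $v_{k+1}\le\sigma^2R_k/12+D$. Thus $B_{k+1}$ lies in the ball of radius $\sigma R_k+6D/\sigma$ about $\TT(z^{k-1},w^k)$. On the concentric ball of radius $\sigma R_k$, tolerance of relative errors gives $W(\cdot,w^k)\le W_k-2\varrho(W_k)$, as in Appendix~\ref{ap:margin}. We also have $v_{k+1}\le\kappa(W_k)+D$. Using \eqref{eq:omega} and $\phi\circ\kappa=\varrho$, we conclude that
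\[
Y_{k+1}\le W_k-\varrho(W_k)+\iota.
\]

\emph{Case 2: $v_k>\sigma R_k/2$.} By \eqref{eq:jump} and \eqref{eq:v}, $|z^k-z^{k-1}|\le3v_k/\sigma$ and $v_{k+1}\le v_k/2+D$. Every point of $B_{k+1}$ is therefore within $6D/\sigma$ of $B_k$, and
\[
Y_{k+1}\le Y_k-\big(\phi(v_k)-\phi(v_k/2)\big)+\iota.
\]
Moreover, \eqref{eq:residual} gives $m(W_k)\le v_k/\sigma$, so
\begin{equation}\label{eq:Yv}
Y_k\le m^{-1}(v_k/\sigma)+\omega(6v_k/\sigma)+\phi(v_k).
\end{equation}

In both cases $Y_{k+1}\le Y_k+\iota$. Now fix $\ell\in(0,\bar Y/2]$ and suppose that $Y_k\ge\ell$. In Case 1, $Y_k-W_k+\varrho(W_k)\ge\min\{\ell/2,\varrho(\ell/2)\}$. In Case 2, \eqref{eq:Yv} confines $v_k$ to a compact subinterval of $(0,\bar v]$, on which $\phi(v)-\phi(v/2)$ has a positive minimum. Hence $Y_{k+1}\le Y_k-2\Delta_\ell+\iota$ for some $\Delta_\ell>0$ independent of the solution. If $d$ is so small that $\iota\le\min\{\ell,\Delta_\ell\}$, we obtain
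\begin{equation}\label{eq:Y}
Y_k\le\bar Y\ \Longrightarrow\ Y_{k+1}\le\max\{Y_k-\Delta_\ell,\ 2\ell\}.
\end{equation}

It remains to relate $Y$ to $E$. By \eqref{eq:P}, \eqref{eq:omega}, \eqref{eq:jump} and uniform continuity of $\bar z$, there is $\zeta\in\K$ with two properties. If $E(0)\le r_p$, then $Y_1$ and $\sup_{t<\tau}E(t)$ are at most $\zeta(E(0))+\zeta(d)$. If $Y_k\le\bar Y$, then $E(t)\le\zeta(Y_k)+\zeta(d)$ on $[t^k,t^{k+1})$.

For small $E(0)$ and $d$, implication \eqref{eq:Y} with $\ell=\bar Y/2$ gives $Y_k\le\bar Y$ for all $k$, so $E$ is uniformly bounded. Given $r>0$, choose $\ell$ with $\zeta(2\ell)\le r/2$. Then take $d$ so small that \eqref{eq:Y} holds and $\zeta(d)\le\min\{\ell,r/2\}$. We get $Y_k\le2\ell$ for $k\ge1+\bar Y/\Delta_\ell$, so $E\le r$ after a fixed time. If $\zeta(E(0))\le\min\{\ell,r/2\}$, then $Y_k\le2\ell$ for all $k$, and $E\le r$ at all times. Lemma~\ref{lmm:criterion} completes the proof. \hfill$\blacksquare$

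\subsection{Proofs of Theorems~\ref{thm:offset} and \ref{thm:lower}}\label{ap:lower}
Both results follow from a count of the long holds needed to reach a small disc. Let $\tau_j=t_j-t_{j-1}$ and $A=4\cdot8^a/\varepsilon$.

\begin{lmm}\label{lmm:count}
Let $0<r\le\min\{r_*,|z_0|/4\}$ and suppose that $|z(t)|\le r$. Then at least $2\cdot8^{-a}r^{1-a}$ indices $j$ with $t_j\le t$ satisfy $\ee^{-\tau_j}<Ar^n$.
\end{lmm}
\begin{proof}
Put $v_j=x(t_j)-q(z_{j-1})$, $\eta_j=\min\{|v_j|,|z_{j-1}|\}$ and $\phi_j=\min\{|z_{j-1}|,1\}^n$. By \eqref{eq:exalgo} and \eqref{eq:exloop},
\[
\frac{z_j}{z_{j-1}}=1-\frac{\varepsilon\phi_j^2}{1+\phi_j^2}+\frac{\varepsilon\eta_j}{|z_{j-1}|}+\ii\,\frac{\varepsilon\phi_j}{1+\phi_j^2}.
\]
The real part is at least $1/2$, so $|z_j|\ge|z_{j-1}|/2>0$ for all $j$. If $|z_{j-1}|\le1$, the real and imaginary parts give, respectively,
\begin{equation}\label{eq:reim}
|z_{j-1}|-|z_j|\le\varepsilon\big(|z_{j-1}|^a-\eta_j\big),\qquad|z_j-z_{j-1}|\ge\tfrac\varepsilon2|z_{j-1}|^{n+1}.
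\end{equation}

The condition $r\le r_*$ gives $(8r)^a\le r$ and $8r\le1$. Let $J$ be the first index with $|z_J|\le r$, and let $I$ be the last index before $J$ with $|z_I|\ge4r$. A step at most halves the modulus. Hence $J\ge I+2$, and $r<|z_j|<8r$ for $I\le j<J$.

Let $I+2\le j\le J$. The projection $q$ fixes $z_{j-1}$ and $z_{j-2}$, so integrating \eqref{eq:explant} yields
\[
v_j=\ee^{-\tau_j}\big(v_{j-1}-(z_{j-1}-z_{j-2})\big).
\]
With \eqref{eq:reim}, this gives $|v_j|+|v_{j-1}|\ge\frac\varepsilon2\ee^{-\tau_j}r^{n+1}$. The right-hand side is at most $r$, so
\[
\eta_j+\eta_{j-1}\ge\min\{|v_j|+|v_{j-1}|,\,r\}\ge\tfrac\varepsilon2\ee^{-\tau_j}r^{n+1}.
\]
Each $\eta_j$ occurs in at most two of these inequalities. Summing the first inequality in \eqref{eq:reim}, we find
\[
3r\le\frac{|z_I|-|z_J|}{\varepsilon}\le\sum_{j=I+1}^J\big((8r)^a-\eta_j\big)
\le r+\sum_{j=I+2}^J\Big((8r)^a-\frac\varepsilon4\ee^{-\tau_j}r^{n+1}\Big).
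\]
The last sum is at least $2r$, and each of its terms is at most $(8r)^a$. Thus at least $2r/(8r)^a$ terms are positive. Since $a=2n+1$, a term is positive exactly when $\ee^{-\tau_j}<Ar^n$.
\end{proof}

For Theorem~\ref{thm:offset}, let $k_0=\min\{r_*,A^{-1/n}\}$ and $r=\min\{|z_0|/4,\,k_0\ee^{-\tau/n}\}$. Then $Ar^n\le\ee^{-\tau}\le\ee^{-\tau_j}$ for all $j$. By Lemma~\ref{lmm:count}, $|z(t)|>r$ for all $t$.

For Theorem~\ref{thm:lower}, fix $0<k_1<r_*$ and let $r=k_1(\log t/t)^{1/(a-1)}$. If $t$ is large and $|z(t)|\le r$, Lemma~\ref{lmm:count} gives
\[
t\ge2\cdot8^{-a}r^{1-a}\big(n\log(1/r)-\log A\big).
\]
As $t\to\infty$, the ratio of the right-hand side to $t$ tends to $8^{-a}k_1^{1-a}=(r_*/k_1)^{a-1}>1$. Hence $|z(t)|>r$ for all large $t$. Letting $k_1\uparrow r_*$ finishes the proof. \hfill$\blacksquare$

\end{document}
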